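\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ren}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}

\title[Circle maps with locked break points]{Circle maps with locked break points and an elliptic fixed point of renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A circle homeomorphism with two breaks and no periodic orbit has two topological invariants: its rotation number and the invariant measure of the arc between the breaks. We show that the second can be \emph{locked} to the first. For every break size there is a dense set of quadratic irrationals $\rho$ with the following property. In an open set of piecewise $C^3$ maps, those with rotation number $\rho$ form a hypersurface, and all of them give the arc measure exactly $1/2$. The cause is a fixed point of renormalization with a single expanding direction and a pair of eigenvalues on the unit circle, surrounded by KAM circles. Thus hyperbolicity of renormalization fails, at periodic combinatorics, for two equal breaks of any size. We also obtain a continuum of maps with the same periodic combinatorics and break sizes, any two of which are related by a singular conjugacy.
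\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Poincar\'e, Denjoy and Herman, the theory of circle maps has been organized around the rotation number. A smooth circle diffeomorphism with Diophantine rotation number has a topological conjugacy class of \emph{codimension} one, and the conjugacies inside this class are \emph{smooth} (see \cite{Her,KH}).

Codimension and regularity are also the two basic questions for circle maps with \emph{breaks}, that is, with jumps of the derivative, and more generally for generalized interval exchange transformations (GIETs). A circle map with $s$ breaks has $s$ topological parameters: the rotation number, and the relative positions of the breaks as measured by the invariant measure. The usual renormalization picture predicts one expanding direction for each parameter. Conjugacy classes should then have codimension $s$. For good combinatorics, two maps in one class with the same break sizes should be $C^1$-conjugate.

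In this paper we show that this picture is false already for two breaks, whatever their common size, and for \emph{periodic} combinatorics. We first review what is known about conjugacies (\S\ref{s:conj}) and about renormalization (\S\ref{s:hyp}). The main result is stated informally in \S\ref{s:informal}.

\subsection{Singular and smooth conjugacies}\label{s:conj}
Breaks usually make the conjugacy to the linear model singular. This goes back to M.~Herman \cite{Her} for piecewise linear circle maps. F.~Trujillo and C.~Ulcigrai \cite{TU} treated affine interval exchanges with typical combinatorics whose log-slope vector is central-stable but not stable. They proved that a conjugacy to the linear model exists and is singular.

One should therefore compare two maps with the same breaks with each other. When the mean non-linearity vanishes, K.~Cunha and D.~Smania \cite{CS2} obtained a $C^1$ conjugacy for bounded combinatorics, and P.~Berk and F.~Trujillo \cite{BT} did so for typical combinatorics. See \cite{MMY,GU} for linearization in higher genus. For one break the mean non-linearity is not zero, and $C^1$-rigidity holds for quadratic irrational \cite{KKh} and for almost all \cite{KK,KKM} rotation numbers.

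\subsection{Hyperbolicity of renormalization}\label{s:hyp}
Renormalizations of maps with breaks approach a finite-dimensional family of piecewise M\"obius maps \cite{KV,CS1}. For one break of any size, renormalization on this family is hyperbolic, by the work of K.~Khanin with D.~Khmelev \cite{KKh} and with A.~Teplinsky \cite{KT}.

Several works aim at extending this to more breaks. S.~Ghazouani and K.~Khanin \cite{GK} identified renormalization with a mapping class group action on a character variety, which preserves a symplectic form. Teplinsky \cite{Tep} extended the time-reversing duality on which \cite{KT} is based. The result closest to ours is due to N.~Goncharuk, I.~Gorbovickis and M.~Yampolsky \cite{GGY1,GGY2}. They construct hyperbolic horseshoes for analytic maps with several breaks, of bounded type and bounded geometry, when the breaks are small enough.

\subsection{Locking and elliptic fixed points}\label{s:informal}
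Let $f$ have two breaks $b_1,b_2$ and irrational rotation number $\rho(f)$. Let $\theta(f)$ be the invariant measure of $[b_1,b_2]$. If $f$ commutes with a half-turn exchanging the breaks, then $\theta(f)=1/2$. One expects to be able to change $\theta$, keeping $\rho$ fixed, by destroying the symmetry. Theorem~\ref{t:lock} below implies that this can be impossible.

\begin{theorem*}
For every break size there is a dense set of quadratic irrationals $\rho$ with the following property. If $f_0$ is symmetric, with breaks of this size and rotation number $\rho$, then every map $f$ close to $f_0$ with $\rho(f)=\rho$ satisfies $\theta(f)=1/2$.
\end{theorem*}

The perturbation is arbitrary. It may move the two breaks, change their sizes independently and deform both branches. For a concrete example, take
\[
f_0(x)=t+\frac{4x}{1+6x}\quad\text{on }[0,\tfrac12],\qquad f_0(x+\tfrac12)=f_0(x)+\tfrac12,
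\]
with $t$ chosen so that $\rho(f_0)=(\sqrt3-1)/2$.

So the conjugacy class of $f_0$ has codimension one instead of two. The reason is that the renormalizations of $f_0$ converge to a fixed point which is \emph{not hyperbolic} (Proposition~\ref{p:fixed}). The direction that should move the breaks belongs to an elliptic plane, where invariant circles prevent orbits from escaping. Different circles give maps with a singular conjugacy (Theorem~\ref{t:sing}).

For a jump $\sigma$ close to $1$, our examples have partial quotients of order $1/|\log\sigma|$. The smallness assumption in \cite{GGY1} must therefore depend on the bound on the type. Our results concern special rotation numbers, and we make no claim about typical ones.

M.~Martens and B.~Winckler \cite{MW} found, for Lorenz maps, renormalization with \emph{more} unstable directions than expected. We know of no earlier example in one-dimensional dynamics with \emph{fewer}. Our proof uses the character variety viewpoint of \cite{GK}. The idea of applying KAM theory to a mapping class acting on a character variety is due to R.~Brown \cite{Br}, who treated the group $SU(2)$.

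\section{Background material and notations}

\subsection{Circle maps with two breaks}
Let $\mathcal B$ be the space of orientation preserving homeomorphisms $f$ of $\R/\Z$ with two marked points $b_1,b_2$, such that $f$ is $C^3$ with positive derivative on each of the two closed arcs. The \emph{jumps} of $f$ are $\sigma_i=Df(b_i^+)/Df(b_i^-)$. Maps defined on different intervals are always compared through the endpoints of their domains and an affine identification of these domains. This defines the $C^3$ topology on $\mathcal B$.

If $\rho(f)$ is irrational, then $f$ is conjugate to a rotation \cite[Ch.~VI]{Her}. The pair $(\rho(f),\theta(f))$ is then a complete invariant of orientation preserving conjugacies which respect the marked points. We call $f$ \emph{symmetric} if it commutes with $x\mapsto x+\frac12$ and $b_2=b_1+\frac12$.

\subsection{Systems}
Return maps to a neighborhood of the two breaks have the following form (compare \cite{Tep}). Indices $i$ are taken in $\Z/2\Z$, and juxtaposition denotes composition.

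A \emph{system} $\zeta=(F_i,G_i)_i$ consists of $C^3$ maps with positive derivative
\[
F_i:[G_{i-1}(0),0]\to\R,\qquad G_i:[0,F_i(0)]\to\R,
\]
such that
\[
G_i(0)<G_iF_i(0)=F_{i+1}G_i(0)<0<F_i(0).
\]
Put $I_i=[G_{i-1}(0),F_i(0))$. We let $F_i$ take values in $I_i$ and $G_i$ take values in $I_{i+1}$. This gives a bijection $T_\zeta$ of $I_1\sqcup I_2$. The system is \emph{normalized} if $F_i(0)=1$, and \emph{symmetric} if $F_1=F_2$ and $G_1=G_2$.

The one-sided $2$-jets at $0$ define a $2$-jet
\begin{equation}\label{e:H}
H_i=(G_iF_i)^{-1}F_{i+1}G_i:\quad x\mapsto\sigma_ix+\nu_ix^2 .
\end{equation}
We call $\sigma_1,\sigma_2$ the jumps of $\zeta$. The \emph{defect} $\df(\zeta)$ is the largest of $|\nu_1|$, $|\nu_2|$ and the sup norms of the Schwarzian derivatives of the four branches.

Glue the two intervals $[G_{i-1}(0),0]$ into a circle, using $C^3$ extensions of the $G_i$ near $0$ as changes of chart. The first return map of $T_\zeta$ to these intervals becomes a map $f_\zeta\in\mathcal B$ with jumps $\sigma_i$. We write $\rho(\zeta)=\rho(f_\zeta)$.

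Let $m$ be a finite invariant measure of $T_\zeta$. By invariance, the intervals $[0,F_i(0))\subset I_i$ have the same measure $\alpha$. If $\beta_i$ is the measure of $[G_i(0),0)\subset I_{i+1}$, then
\[
\rho(\zeta)=\frac{\alpha}{\beta_1+\beta_2}.
\]
When this number is irrational, $\theta(f_\zeta)=\beta_1/(\beta_1+\beta_2)$.

\subsection{Renormalization}
Fix an integer $a\ge1$ and put
\begin{equation}\label{e:subst}
\hat G_i=F_{i+1}^aG_i,\qquad \hat F_i=\hat G_{i+1}\hat G_iF_i .
\end{equation}
We call $\zeta$ \emph{renormalizable} if, for both values of $i$,
\begin{equation}\label{e:renorm}
F_{i+1}^jG_i(0)<0\ \ (j\le a),\qquad \hat G_iF_i(0)>0,\qquad \hat F_i(0)>0,\qquad \hat G_i\hat F_i(0)<0.
\end{equation}
These are open conditions, and each one ensures that the next makes sense. Under them, \eqref{e:subst} is a system $\hat\zeta$, and $T_{\hat\zeta}$ is a first return map of $T_\zeta$. The \emph{renormalization} $\Ren\zeta$ is obtained by normalizing $\hat\zeta$ with a linear change of each of the two coordinates.

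The substitution \eqref{e:subst} leaves $H_i$ unchanged. Hence $\Ren$ preserves the jumps and multiplies $\nu_i$ by $\hat F_i(0)$. If $\Ren^n\zeta$ is defined, the orbits of its four domains up to their first return tile $I_1\sqcup I_2$. We call the tiles the \emph{floors of level} $n$.

Put $\rho_a=\frac12[0;a,2,a,2,\dots]$.

\begin{lemma}\label{l:comb}
If $\zeta$ is renormalizable and $\rho(\zeta)=\rho_a$, then $\rho(\Ren\zeta)=\rho_a$. If $\zeta$ is infinitely renormalizable, then $\rho(\zeta)=\rho_a$ and $\beta_1=\beta_2$.
\end{lemma}

\begin{proof}
The restriction of $m$ has $\hat\beta_i=\beta_i-a\alpha$ and $\hat\alpha=\alpha-\hat\beta_1-\hat\beta_2$. Therefore
\[
\rho(\zeta)=\Big(2a+\frac1{1+\rho(\Ren\zeta)}\Big)^{-1}.
\]
The right side is a contraction of $[0,\infty)$ with fixed point $\rho_a$. Moreover, each induction step preserves $\beta_1-\beta_2$ and divides $\beta_1+\beta_2$ by at least $3$. Both assertions follow.
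\end{proof}

\subsection{Results from the literature}\label{s:tools}
Besides the center manifold theorem \cite{HPS} and basic properties of rotation numbers \cite[\S11.1]{KH}, we use three results.

\subsubsection*{Convergence for one break \cite{KK}}
Consider two circle homeomorphisms of class $C^{2+\varepsilon}$ with a single break, the same jump and the same irrational rotation number. Then the $C^2$ distance between their $n$-th renormalizations (the affinely rescaled closest return maps at the break) tends to zero.

\subsubsection*{The symplectic form \cite{Gol,GHJW}}
Fix a hyperbolic conjugacy class in $SL_2(\R)$ for each puncture of an oriented surface of finite type. The conjugacy classes of irreducible representations of the fundamental group with these peripheral holonomies form a symplectic manifold. The form depends analytically on the peripheral classes and is invariant under Dehn twists.

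\subsubsection*{Moser's twist theorem \cite{Mos}}
Let $\Psi$ be an area preserving local diffeomorphism of $(\R^2,0)$, of high enough finite smoothness. Suppose that its eigenvalues are $e^{\pm i\omega}$ with $0<\omega<\pi/2$. In a suitable complex coordinate,
\[
\Psi(w)=e^{i(\omega+\omega_1|w|^2)}w+O(|w|^4).
\]
Suppose that the \emph{Birkhoff coefficient} $\omega_1$ is not zero. Then every neighborhood of $0$ contains a continuum of disjoint invariant circles around $0$. The conclusion is locally uniform in $\Psi$ and in the area form. In particular, for every $r_0>0$ there is $r_1>0$ such that, for $\Psi$ and all nearby area preserving maps, orbits starting in $\{|w|\le r_1\}$ stay in $\{|w|\le r_0\}$.

\section{Statements of the results}

\subsection{The rotation numbers}
Conjugation by $x\mapsto-x$ inverts the jumps and replaces $\rho$ by $1-\rho$. So we only consider jumps $\sigma>1$.

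\begin{definition}
An integer $a\geq1$ is \emph{adapted} to $\sigma>1$ if
\[
a=\Big\lfloor\frac{\sqrt\sigma+3}{\sqrt\sigma-1}\Big\rfloor,\qquad\text{or if}\qquad a=1\ \text{ and }\ \sigma>7+4\sqrt3 .
\]
We let $\mathcal Q_a$ be the set of $\rho\in(0,1)$ such that
\[
2\rho=[a_0;a_1,\dots,a_n,a,2,a,2,\dots],
\]
where $n$ is even and the convergent $p_n/q_n$ of $2\rho$ has even numerator.
\end{definition}

Every $\sigma>1$ has an adapted integer, and $\rho_a\in\mathcal Q_a$. The set $\mathcal Q_a$ is dense. Indeed, if $n$ is even and $p_n$ is odd, one can choose $a_{n+1}$ so that $p_{n+1}$ is odd, and then $a_{n+2}=1$ makes $p_{n+2}$ even.

\subsection{Main results}
From now on, $\sigma>1$ and $a$ is adapted to $\sigma$.

\begin{theorem}\label{t:lock}
Let $f_0\in\mathcal B$ be symmetric, with jumps equal to $\sigma$ and with $\rho(f_0)\in\mathcal Q_a$. There is a neighborhood $\mathcal U$ of $f_0$ in $\mathcal B$ such that
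\[
f\in\mathcal U\ \text{ and }\ \rho(f)=\rho(f_0)\quad\Longrightarrow\quad\theta(f)=\tfrac12 .
\]
\end{theorem}

For each $f$ near $f_0$ there is exactly one small $t$ with $\rho(f+t)=\rho(f_0)$, and it depends continuously on $f$. So, near $f_0$, the marked conjugacy class of $f_0$ is a topological hypersurface of $\mathcal B$. In particular, no small perturbation preserving the rotation number puts the two breaks on one orbit.

\begin{theorem}\label{t:sing}
There is a continuum of piecewise analytic maps in $\mathcal B$, with both jumps equal to $\sigma$ and with $(\rho,\theta)=(\rho_a,\frac12)$, such that the marked conjugacy between any two of them is singular. It has a finite non-zero derivative at no point.
\end{theorem}

\subsection{The elliptic fixed point}
Both theorems rest on the following proposition.

\begin{proposition}\label{p:fixed}
There is an analytic $6$-manifold $\M$ of normalized systems with M\"obius branches and zero defect, fibered by the jumps into $4$-manifolds $\M_{\sigma_1,\sigma_2}$, and a symmetric system $\zeta_*\in\M_{\sigma,\sigma}$, with the following properties.
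\begin{enumerate}[(i)]
\item $\Ren\zeta_*=\zeta_*$. Near $\zeta_*$, $\Ren$ is an analytic diffeomorphism of $\M$. It preserves each fiber and an analytic family of symplectic forms on the fibers.
\item Suppose that a quadruple of M\"obius maps near $\zeta_*$ has $F_i(0)=1$, and that its maps $H_i$ are $\varepsilon$-close to $x\mapsto\sigma_ix$. Then it is $O(\varepsilon)$-close to $\M_{\sigma_1,\sigma_2}$.
\item On $\M_{\sigma,\sigma}$, the eigenvalues of $\Ren$ at $\zeta_*$ are
\[
\Lambda,\quad\Lambda^{-1},\quad e^{i\omega},\quad e^{-i\omega},\qquad\text{with }\Lambda>1\text{ and }0<\omega<\pi/2 .
\]
The Birkhoff coefficient on the center manifold is not zero.
\item Near $\zeta_*$, the fiber $\M_{\sigma,\sigma}$ has an analytic foliation by curves, transverse at $\zeta_*$ to the center-stable space. Each curve contains at most one system with rotation number $\rho_a$.
\end{enumerate}
\end{proposition}

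Its proof is a computation in coordinates that are not needed elsewhere, so we give it last, in \S\ref{s:fixed} and \S\ref{s:app}. Theorems~\ref{t:lock} and~\ref{t:sing} are deduced from it in \S\ref{s:lock} and \S\ref{s:sing}.

\section{Locking of the break points}\label{s:lock}

We show that an orbit of $\Ren$ can leave a neighborhood of $\zeta_*$ only along the expanding direction, and that leaving in this way is incompatible with rotation number $\rho_a$. In this section systems are normalized and $\dist$ is the $C^2$ distance. The letter $K$ denotes constants independent of $n$, $r_0$, $\delta$ and $\varepsilon$.

\subsection{Approximation by M\"obius systems}
The next lemma is a local form of the estimates in \cite{KV,CS1}.

\begin{lemma}\label{l:approx}
There are $\lambda<1$ and a $C^2$ neighborhood $\mathcal N$ of $\zeta_*$ with the following properties. To each $\zeta\in\mathcal N$ one can assign $\Pi\zeta\in\M$ with the same jumps, so that $\dist(\zeta,\Pi\zeta)\le K\df(\zeta)$. If $\zeta,\dots,\Ren^n\zeta\in\mathcal N$, then the floors of level $n$ have length at most $K\lambda^n$, and
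\[
\df(\Ren^n\zeta)\le K\lambda^n\df(\zeta),\qquad
\dist(\Pi\Ren^{n}\zeta,\Ren\Pi\Ren^{n-1}\zeta)\le K\lambda^n\df(\zeta).
\]
\end{lemma}

\begin{proof}
Replace each branch by the M\"obius map with the same $2$-jet at $0$. Integrating the Schwarzian equation shows that this moves the branch by $O(\df(\zeta))$ in $C^2$. The new maps $H_i$ are thus $O(\df(\zeta))$-close to $x\mapsto\sigma_ix$, and Proposition~\ref{p:fixed}(ii) provides $\Pi\zeta$.

A branch of $\Ren^n\zeta$ is a rescaled composition of branches of $\zeta$ along disjoint floors $J_0,J_1,\dots$. All the partial compositions therefore have uniformly bounded distortion. For systems near $\zeta_*$, each of the four domains is divided into at least two floors of level one, all of definite length. By bounded distortion, each floor of level $j+1$ occupies at most a fixed fraction $\lambda<1$ of the floor of level $j$ containing it. This gives the bound on lengths.

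By the chain rule, the Schwarzian derivative of the branch is at most $K\df(\zeta)\sum_j|J_j|^2\le K\lambda^n\df(\zeta)$. The numbers $\nu_i$ are multiplied at each step by $\hat F_i(0)\le\lambda$. This bounds $\df(\Ren^n\zeta)$.

Finally, the branches of a system $\zeta'\in\M$ extend analytically beyond their domains. Hence $\dist(\Ren\zeta,\Ren\zeta')\le K\dist(\zeta,\zeta')$, and the last estimate follows.
\end{proof}

\subsection{Confinement by invariant circles}
Since $1$ is not an eigenvalue in Proposition~\ref{p:fixed}(iii), the fixed point persists on nearby fibers. We apply the center manifold theorem with the jumps as parameters. It gives coordinates $(\xi,\eta,w)\in\R\times\R\times\R^2$ on each nearby fiber, centered at the fixed point and of any prescribed finite smoothness, in which $\Ren$ takes the form
\begin{equation}\label{e:local}
\xi'=(\Lambda+o(1))\,\xi,\qquad\eta'=(\Lambda^{-1}+o(1))\,\eta,\qquad w'=\Psi(w)+O(|\xi|+|\eta|).
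\end{equation}
Here $o(1)$ tends to zero at $\zeta_*$. The map $\Psi$ depends on the jumps, and on $\M_{\sigma,\sigma}$ its derivative at $0$ is the rotation by $\omega$.

The center plane is symplectically orthogonal to the two real eigenvectors. So the symplectic form restricts to an area form on the center manifold, which $\Psi$ preserves. Moser's theorem therefore applies to $\Psi$.

Increase $\lambda<1$ so that $\Lambda^{-1}<\lambda^2$. On a small disc $\Psi$ is $C^1$-close to a rotation. We extend it from this disc to a homeomorphism of $\R^2$ such that $\Psi$ and $\Psi^{-1}$ are $\lambda^{-1/2}$-Lipschitz.

\begin{lemma}\label{l:conf}
For every small $r_0>0$ there is $\delta\in(0,r_0)$ such that the following holds for all small $\varepsilon>0$. Let $\dist(\zeta,\zeta_*)+\df(\zeta)<\varepsilon$, and let $(\xi_j,\eta_j,w_j)$ be the coordinates of $\Pi\Ren^j\zeta$. If $|\xi_j|\le\delta$ for all $j<n$, then $\Ren^n\zeta$ is defined, lies in $\mathcal N$, and
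\[
|\xi_n|\le K\delta,\qquad|\eta_n|\le K\varepsilon,\qquad|w_n|\le2r_0 .
\]
\end{lemma}

\begin{proof}
Let $r_1\le r_0$ be given by Moser's theorem. We take $\varepsilon\le\delta$ so small that it applies on the fiber of $\Pi\zeta$, and argue by induction on $n$.

By the inductive hypothesis, the systems $\Ren^j\zeta$ with $j<n$ are $O(r_0)$-close to $\zeta_*$. Hence $\Ren^n\zeta$ is defined and lies in $\mathcal N$. By Lemma~\ref{l:approx}, the $j$-th step satisfies \eqref{e:local} up to an error $K\varepsilon\lambda^j$. In particular $|\xi_n|\le K\delta$. Iterating backward for $\xi$ and forward for $\eta$, we get
\[
|\xi_j|\le K(\delta\lambda^{n-j}+\varepsilon\lambda^j),\qquad|\eta_j|\le K\varepsilon\lambda^j\qquad(0\le j\le n).
\]
Consequently $|w_{j+1}-\Psi(w_j)|\le K\delta(\lambda^j+\lambda^{n-j})$.

We compare $(w_j)$ with the true orbit through its midpoint $w_{j_0}$, where $j_0=\lfloor n/2\rfloor$:
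\begin{align*}
|w_0-\Psi^{-j_0}(w_{j_0})|&\le K\delta\sum_{j<j_0}\lambda^{-(j+1)/2}\lambda^j\le K\delta,\\
|w_n-\Psi^{n-j_0}(w_{j_0})|&\le K\delta\sum_{j_0\le j<n}\lambda^{-(n-j)/2}\lambda^{n-j}\le K\delta .
\end{align*}
Also $|w_0|\le K\varepsilon$. If $\delta$ is small compared with $r_1$, this true orbit starts in $\{|w|\le r_1\}$, so it stays in $\{|w|\le r_0\}$. Thus $|w_n|\le2r_0$.
\end{proof}

\begin{proposition}\label{p:local}
There is $\varepsilon>0$ such that every system with $\dist(\zeta,\zeta_*)+\df(\zeta)<\varepsilon$ and $\rho(\zeta)=\rho_a$ is infinitely renormalizable.
\end{proposition}

\begin{proof}
First let $\zeta\in\M_{\sigma,\sigma}$ be close to $\zeta_*$, with $\xi=0$. Its iterates have $\xi_j=0$. By Lemmas~\ref{l:conf} and~\ref{l:comb}, it is infinitely renormalizable and $\rho(\zeta)=\rho_a$. Every curve of Proposition~\ref{p:fixed}(iv) which passes near $\zeta_*$ contains such a system. So $\zeta_*$ has a neighborhood $V$ in $\M_{\sigma,\sigma}$ in which $\rho=\rho_a$ holds only on $\{\xi=0\}$.

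Now choose $r_0$, and the corresponding $\delta$, so that the compact set
\[
\mathcal E=\{\delta\le|\xi|\le K\delta,\ \eta=0,\ |w|\le2r_0\}\subset\M_{\sigma,\sigma}
\]
lies in $V$. By continuity of the rotation number, $\rho\neq\rho_a$ for all systems close enough to $\mathcal E$.

Let $\zeta$ be as in the statement, and suppose that there is a first $n$ with $|\xi_n|>\delta$. By Lemmas~\ref{l:approx} and~\ref{l:conf}, $\Ren^n\zeta$ is $K\varepsilon$-close to $\mathcal E$. By Lemma~\ref{l:comb}, its rotation number is $\rho_a$. For small $\varepsilon$ this is a contradiction. So Lemma~\ref{l:conf} applies for every $n$.
\end{proof}

\subsection{Proof of the locking}

\begin{proof}[Proof of Theorem~\ref{t:lock}]
Write $\rho=\rho(f_0)$ and let $n$ be as in the definition of $\mathcal Q_a$. Then $p_n$ is even and $p_{n-1}$ is odd, with the convention $(p_{-1},q_{-1})=(1,0)$. For $f$ near $f_0$, take the lift with translation number near $\rho$. Number the lifts of the marked points increasingly, so that $b_{j+2}=b_j+1$. Put
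\[
F_i(x)=f^{q_n}(b_i+x)-b_{i+p_n},\qquad G_i(x)=f^{q_{n-1}}(b_i+x)-b_{i+p_{n-1}} .
\]
For $f=f_0$, these are two copies of the usual pair of closest return maps of the one-break map induced on $\R/\frac12\Z$. No positive iterate of a break of $f_0$ is a break. Hence, for all $f$ near $f_0$, these formulas define a system $\zeta(f)$, which has the jumps of $f$ and depends continuously on $f$ in $C^3$.

If $\rho(f)=\rho$, the invariant measure of $f$ gives
\[
\alpha=q_n\rho-\tfrac12p_n,\qquad\beta_1+\beta_2=p_{n-1}-2q_{n-1}\rho,\qquad\beta_1-\beta_2=2\theta(f)-1 .
\]
In particular $\rho(\zeta(f))=\frac12[0;a_{n+1},a_{n+2},\dots]=\rho_a$.

The systems $\zeta(f_0)$ and $\zeta_*$ are symmetric. Their circle maps are thus double covers of two one-break maps, each with jump $\sigma$ and rotation number $[0;a,2,a,2,\dots]$. On these, $\Ren$ is the square of the usual renormalization. The smooth changes of chart used in the gluing become linear in the limit under rescaling. So the theorem of \cite{KK} gives $\Ren^j\zeta(f_0)\to\zeta_*$ in $C^2$. By Lemma~\ref{l:approx}, the defect tends to zero as well.

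Fix $j$ such that $\Ren^j\zeta(f_0)$ satisfies the strict inequality in Proposition~\ref{p:local}. The same holds for $\Ren^j\zeta(f)$ when $f$ lies in a neighborhood $\mathcal U$ of $f_0$. If moreover $\rho(f)=\rho$, then $\zeta(f)$ is infinitely renormalizable. Lemma~\ref{l:comb} gives $\beta_1=\beta_2$, that is, $\theta(f)=\frac12$.
\end{proof}

\section{Singularity of the conjugacies}\label{s:sing}

\begin{proof}[Proof of Theorem~\ref{t:sing}]
The center manifold in $\M_{\sigma,\sigma}$ contains a continuum of disjoint $\Ren$-invariant circles. Choose one system $\zeta$ on each. The maps $f_\zeta$ are piecewise analytic, since the gluing maps are M\"obius. By Lemma~\ref{l:comb} they have $(\rho,\theta)=(\rho_a,\frac12)$.

Let $\zeta,\zeta'$ lie on different circles. The marked conjugacy between their circle maps extends to a conjugacy $h$ between $T_\zeta$ and $T_{\zeta'}$. Suppose that it has a finite non-zero derivative at a point $x$. Let $J_n$ be a closed floor of level $n$ containing $x$. Since $|J_n|\to0$, the affine rescalings of $h|_{J_n}$ converge uniformly to the identity.

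Pass to a subsequence along which $\Ren^n\zeta\to\zeta_\infty$ and $\Ren^n\zeta'\to\zeta'_\infty$. These limits lie on the two circles. The conjugacies between $\Ren^n\zeta$ and $\Ren^n\zeta'$ converge to the conjugacy $h_\infty$ between the limits, because they are monotone and match the orbits of $0$, which are dense. The floors $J_n$ and $h(J_n)$ are M\"obius images, with bounded distortion, of corresponding domains of $\Ren^n\zeta$ and $\Ren^n\zeta'$. Hence $h_\infty$ is M\"obius on some interval.

As $\rho_a$ is irrational and $\theta=\frac12$, no orbit leads from a break to a break. So every interior point of $I_1\sqcup I_2$ has a half-orbit which avoids the discontinuities and enters that interval. It follows that $h_\infty$ is M\"obius on each $I_i$. There it fixes $0$ and $1$, and it commutes with $H_i(x)=\sigma x$. Thus it is the identity, and $\zeta_\infty=\zeta'_\infty$. This is a contradiction.

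A monotone function has a finite derivative almost everywhere. Hence the conjugacy has derivative zero almost everywhere.
\end{proof}

\section{Construction of the elliptic fixed point}\label{s:fixed}

This section proves Proposition~\ref{p:fixed}, except for one inequality which is checked in \S\ref{s:app}.

\subsection{Coordinates}
We represent M\"obius maps by matrices in $SL_2(\R)$, and put
\[
E(t)=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
R(\varphi)=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}.
\]
Changes of the two coordinates act by $F_i\mapsto S_iF_iS_i^{-1}$ and $G_i\mapsto S_{i+1}G_iS_i^{-1}$. Consider the quadruples
\begin{equation}\label{e:FN}
F_i=E(\ell_i),\qquad G_i=E(t_{i+1})R(\varphi_i),\qquad\ell_i>0,\quad0<\varphi_i<\pi/2 .
\end{equation}
Any quadruple near one of these is brought to this form by a unique small change of coordinates. Indeed, diagonalize the $F_i$, write $G_i=E(\cdot)R(\varphi_i)E(\cdot)$, and remove the right factors by diagonal changes. So $(\ell_i,t_i,\varphi_i)$ are local analytic coordinates, of Fenchel--Nielsen type, on the space of equivalence classes.

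Write $\ell_1=\ell+\mu$ and $\ell_2=\ell-\mu$. The matrix $H_i=F_i^{-1}R(-\varphi_i)F_{i+1}R(\varphi_i)$ has trace $2\cosh k_i$, where
\begin{equation}\label{e:k}
\sinh^2(k_i/2)=\cos^2\varphi_i\,\sinh^2\mu+\sin^2\varphi_i\,\sinh^2\ell .
\end{equation}
Its multipliers are $e^{\pm2k_i}$. Since $|\mu|<\ell$, we can use $k_i>0$ as a coordinate in place of $\varphi_i$.

A quadruple is also a flat bundle on a torus made of two squares placed side by side, with their centers removed. The vertical sides carry the $F_i$, the horizontal sides carry the $G_i$, and the $H_i$ are the holonomies around the punctures. The bundles \eqref{e:FN} are irreducible. The substitution \eqref{e:subst} is induced by $a$ Dehn twists along each of the two vertical curves, and one Dehn twist along the horizontal curve. By \S\ref{s:tools}, it preserves a symplectic form on each level set of $(k_1,k_2)$.

\subsection{The fixed point}
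Put $N=a+1$ and $k=\frac12\log\sigma$. For $\ell>0$ let
\[
A=\tanh\frac{(N-1)\ell}2,\qquad B=\tanh\frac{(N+1)\ell}2,\qquad\tau=\tanh\ell=\frac{B-A}{1-AB}.
\]
The addition formulas give
\begin{equation}\label{e:PQ}
P(\ell):=\frac{\cosh N\ell}{\cosh\ell}=\frac{1+AB}{1-AB},\qquad
Q(\ell):=\frac{\sinh N\ell}{\sinh\ell}=\frac{A+B}{B-A}.
\end{equation}

On the level set $k_1=k_2=k$ we have $\varphi_1=\varphi_2=\varphi$. Write $C=\cos^2\varphi$ and $D=\sin^2\varphi=1-C$. By \eqref{e:k},
\begin{equation}\label{e:D}
D=\frac{\sinh^2(k/2)-\sinh^2\mu}{\sinh^2\ell-\sinh^2\mu}.
\end{equation}
As coordinates we use $\ell$, $\mu$ and
\[
u=t_1+t_2+a\ell,\qquad v=t_1-t_2+a\mu .
\]

Superscripts $+$ and $-$ will refer to the image and the preimage under \eqref{e:subst}. Multiplying matrices gives
\[
\tr\big(E(t_1)R(\varphi)E(t_2)R(\varphi)\big)=2C\cosh(t_1+t_2)-2D\cosh(t_1-t_2).
\]
The trace of $F_1^+=\hat G_2\hat G_1F_1$ is this function at $(t_1+N\ell_1,\,t_2+a\ell_2)$. The trace of $F_1^-=(G_2G_1)^{-1}F_1$ is its value at $(t_1-\ell_1,\,t_2)$. The formulas for $F_2^\pm$ are obtained by exchanging the indices. Let
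\[
X=\cosh\ell\cosh\mu,\qquad Y=\sinh\ell\sinh\mu
\]
be the half-sum and the half-difference of $\cosh\ell_1$ and $\cosh\ell_2$. We obtain
\begin{equation}\label{e:pm}
\begin{aligned}
X^\pm&=C\cosh\mu\,\cosh(N\ell\pm u)-D\cosh\ell\,\cosh(N\mu\pm v),\\
Y^\pm&=C\sinh\mu\,\sinh(N\ell\pm u)-D\sinh\ell\,\sinh(N\mu\pm v).
\end{aligned}
\end{equation}
Adding the two signs gives
\begin{align}
X^++X^-&=2X\,\big[\,C\,P(\ell)\cosh u-D\,P(\mu)\cosh v\,\big],\label{e:X}\\
Y^++Y^-&=2Y\,\big[\,C\,Q(\ell)\cosh u-D\,Q(\mu)\cosh v\,\big].\label{e:Y}
\end{align}

The function $AB\sinh^2\ell$ increases from $0$ to $\infty$. Let $\ell_*$ be the solution of
\begin{equation}\label{e:star}
AB\sinh^2\ell=\sinh^2(k/2).
\end{equation}
Consider the point $\ell=\ell_*$, $\mu=u=v=0$. From now on, $A,B,\tau,C,D,\varphi$ denote their values at this point. Then $D=AB$ and $C\,P(\ell_*)-D=1$. The corresponding quadruple is symmetric, with
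\[
F(z)=e^{2\ell_*}z,\qquad G(z)=e^{-a\ell_*}\,\frac{z-\tan\varphi}{1+z\tan\varphi}.
\]

\begin{proof}[Proof of Proposition~\ref{p:fixed}(i) and (ii)]
Put $\hat G=F^aG$ and $\hat F=\hat G^2F$. We have
\[
\tr F^jG=2\cos\varphi\,\cosh\big((j-\tfrac a2)\ell_*\big),
\]
so $\tr\hat G=\tr G$. By \eqref{e:pm}, $\tr\hat F=\tr F$. The sequence $x_j=\tr\hat G^jF$ satisfies $x_{j+1}+x_{j-1}=x_j\tr\hat G$ and $x_0=x_2$. It is therefore symmetric about $j=1$, and
\[
\tr\hat G\hat F=x_3=x_{-1}=\tr F^{a-1}G=\tr GF .
\]
An irreducible pair is determined up to conjugacy by these three traces. So $(\hat F,\hat G)=S(F,G)S^{-1}$ for some $S\in GL_2(\R)$. The substitution preserves $H=(GF)^{-1}FG$, so $S$ commutes with $H$.

We now check that the quadruple defines a renormalizable system. The fixed points of $H$ are the roots of
\[
e^{2\ell_*}z^2-(e^{2\ell_*}+1)\,z\tan\varphi-1=0 .
\]
One root $z_-$ is negative, and the other satisfies $z_0>\tan\varphi$. The multiplier of $H$ at $z_0$ is $G'(z_0)/G'(Fz_0)>1$. It thus equals $e^{2k}=\sigma$.

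Since $(\tr\hat G)^2=4(1-AB)/(1-A^2)<4$, the map $\hat G$ has no real fixed point. As $\hat G(0)<0$, we get $\hat G(z)<z$ for all $z\ge0$. Hence
\[
0<G(z_0)<FG(z_0)\le\hat G(z_0)<z_0 .
\]
In the coordinate which sends $z_0,F(z_0),z_-$ to $0,1,\infty$, the map $S$ is linear. Since $S(G(z_0))=\hat G(z_0)$, its multiplier lies in $(0,1)$. Therefore $\hat F(z_0)=S(F(z_0))\in(z_0,F(z_0))$. Also $\hat GF(z_0)=F\hat G(z_0)$ is positive, so $\hat GF(z_0)>\hat G^2F(z_0)>z_0$. The last condition in \eqref{e:renorm} follows from $GF(z_0)<z_0$ by applying $S$. In the new coordinate we have thus obtained a normalized system $\zeta_*$ with $\Ren\zeta_*=\zeta_*$.

Normalize each nearby quadruple \eqref{e:FN} in the same way, sending the fixed points of $H_i$ to $0$ and $\infty$ and making $F_i(0)=1$. This defines $\M$, and (i) follows. For a quadruple as in (ii), the normalizing changes of coordinate are $O(\varepsilon)$-close to the identity. Changing the $k_i$ by $O(\varepsilon)$ then gives the required jumps.
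\end{proof}

\subsection{The eigenvalues}
Put
\[
W=C\,Q(\ell_*)=\frac{A+B}\tau,\qquad c=W-ND,\qquad M=N+c .
\]
Since $C=(B-A)/\tau$, we have the identities
\begin{equation}\label{e:id}
C(P(\ell_*)+1)=2,\quad C(Q(\ell_*)+N)=M,\quad W=DM+cC,\quad\frac1{\tau^2}=\frac{W^2-C^2}{4D}.
\end{equation}

\begin{lemma}\label{l:c}
If $a$ is adapted to $\sigma$, then $0<c<1$.
\end{lemma}

\begin{proof}
Let $x=1/(A\tau)$ and $y=1/(B\tau)$, so that $x>y>1$. Using $1=D+(B-A)/\tau$, we find
\begin{equation}\label{e:c}
c=D\,(x+y-N),\qquad c-1=D\,(2y-N-1).
\end{equation}
We have $1-\tau^2=(1+A\tau)(1-B\tau)$. So \eqref{e:star} reads $\sinh^{-2}(k/2)=(x+1)(y-1)$, that is,
\[
\coth^2(k/2)=xy-(x-y)=y^2+(x-y)(y-1).
\]
Hence $2y<2\coth(k/2)<x+y$. For the first choice of $a$ in the definition, $N=\lfloor2\coth(k/2)\rfloor$, and \eqref{e:c} gives $0<c<1$.

For $a=1$, direct substitution gives $c=2/(2\cosh\ell_*-1)$. Thus $c>0$, and $c<1$ exactly when $\cosh\ell_*>\frac32$. By \eqref{e:star} this means $\cosh k>2$, or $\sigma>7+4\sqrt3$.
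\end{proof}

Write $c=\cos\omega$ and $s=\sin\omega$, with $0<\omega<\pi/2$. We now expand the brackets in \eqref{e:X} and \eqref{e:Y}. Put $\chi=\tau(\ell-\ell_*)$. To first order in $\chi$ and $\mu^2$, the function \eqref{e:D} changes by $-2D\chi/\tau^2-C\mu^2/\sinh^2\ell_*$. At $\ell_*$ we have $P'=\tau(NQ-P)$ and $Q'=(NP-Q)/\tau$. Near $0$,
\[
P(\mu)=1+\tfrac12(N^2-1)\mu^2+\cdots,\qquad Q(\mu)=N+\tfrac16N(N^2-1)\mu^2+\cdots .
\]
Omitting terms of order $\chi^2+u^2+\mu^4+v^4$, the two brackets are therefore
\begin{equation}\label{e:br}
1+\Phi\chi+\Phi_1\mu^2-\tfrac12Dv^2\qquad\text{and}\qquad c+\Gamma\chi+\Gamma_1\mu^2-\tfrac12NDv^2 .
\end{equation}
The coefficients, simplified with \eqref{e:id}, are
\begin{equation}\label{e:coef}
\begin{aligned}
\Phi&=C(NQ-P)+\frac{4D}{C\tau^2}=\frac{WM}C-2,\\
\Gamma&=\frac1{\tau^2}\Big(N-c+\frac{2DM}C\Big)=\frac{(W^2-C^2)\big((1+D)M-2cC\big)}{4CD},\\
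\Phi_1&=\frac2{\sinh^2\ell_*}-\frac{D(N^2-1)}2=cN-1-\frac{s^2}{2D},\\
\Gamma_1&=\frac M{\sinh^2\ell_*}-\frac{DN(N^2-1)}6=\frac M2\,\Phi_1+\frac{D(N^2-1)(N+3c)}{12}.
\end{aligned}
\end{equation}
Note that $\Phi>0$, because $Q(\ell_*)>P(\ell_*)$.

The exchange of the indices commutes with $\Ren$ and changes the sign of $(\mu,v)$. So the derivative of $\Ren$ at $\zeta_*$ preserves the $(\chi,u)$-plane and the $(\mu,v)$-plane. At the linear level, \eqref{e:X} and \eqref{e:Y} read
\[
\chi^++\chi^-=2(1+\Phi)\chi,\qquad\mu^++\mu^-=2c\,\mu .
\]
By \eqref{e:pm}, $\partial\chi^+/\partial u\ne0$ and $\partial\mu^+/\partial v\ne0$. These recurrences thus give the characteristic polynomials of the two blocks. The eigenvalues are $\Lambda^{\pm1}$, with $\Lambda+\Lambda^{-1}=2(1+\Phi)>2$, and $e^{\pm i\omega}$.

\subsection{The Birkhoff coefficient}
On the center manifold, use a normal form coordinate $w=re^{i\psi}$ as in \S\ref{s:tools}, scaled so that $\mu=r\cos\psi+O(r^2)$. This manifold is tangent to the $(\mu,v)$-plane, so $\chi$ and $u$ are $O(r^2)$. By \eqref{e:pm}, $\mu^+-\mu^-=-2Dv+O(r^2)$. Hence
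\[
v=\frac sD\,r\sin\psi+O(r^2).
\]
Write $\chi=r^2(\chi_0+\chi_2\cos2\psi+\chi_2'\sin2\psi)+O(r^3)$. Since $X=(1+\chi+\mu^2/2)\cosh\ell_*+O(r^3)$, the terms of order $r^2$ in \eqref{e:X} give
\begin{multline*}
-2s^2\big((\chi_2+\tfrac14)\cos2\psi+\chi_2'\sin2\psi\big)\\
=\Phi\,(\chi_0+\chi_2\cos2\psi+\chi_2'\sin2\psi)+\Phi_1\cos^2\psi-\frac{s^2}{2D}\sin^2\psi .
\end{multline*}
Therefore $\chi_2'=0$ and
\begin{equation}\label{e:chi}
\chi_0=\frac{1-cN+s^2/D}{2\Phi},\qquad\chi_2=-\frac{c\,(N-c)}{2(\Phi+2s^2)} .
\end{equation}
Next take the first Fourier coefficient in $\psi$ of \eqref{e:Y}, using \eqref{e:br}. This gives $\cos(\omega+\omega_1r^2)=c+\kappa r^2+O(r^3)$, where
\begin{equation}\label{e:kappa}
\kappa=\Gamma\Big(\chi_0+\frac{\chi_2}2\Big)+\frac34\,\Gamma_1-\frac{Ns^2}{8D}.
\end{equation}
Thus $\omega_1=-\kappa/s$. Lemma~\ref{l:kappa} below shows that $\kappa>0$, which completes the proof of Proposition~\ref{p:fixed}(iii).

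\subsection{Monotone curves}

\begin{proof}[Proof of Proposition~\ref{p:fixed}(iv)]
We take the curves on which only $u$ varies. Since $\partial\chi^+/\partial u\ne0$, the vector $\partial/\partial u$ is not an eigenvector of the $(\chi,u)$-block. It is therefore transverse to the center-stable space.

Work in the coordinates \eqref{e:FN}. Increasing $u$ leaves $F_i$, $H_i$ and the fixed points of $H_i$ unchanged, and multiplies each map $G_i$ by a constant greater than $1$. The domain of $G_i$ is a fundamental domain of $F_i$ in $(0,\infty)$, and its image is a fundamental domain of $F_{i+1}$. So $G_i$ induces a homeomorphism of circles
\[
g_i:(0,\infty)/F_i\longrightarrow(0,\infty)/F_{i+1},
\]
and increasing $u$ composes each $g_i$ with a positive rotation.

The map $g_2g_1$ is the first return map of $f_\zeta$ to a fundamental domain. Its rotation number is $-1/\rho(\zeta)$ modulo $1$. Its lift increases strictly with $u$, so the translation number takes each irrational value at most once \cite[\S11.1]{KH}. This proves (iv).
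\end{proof}

\section{Appendix}\label{s:app}

We check the sign of the coefficient \eqref{e:kappa}.

\begin{lemma}\label{l:kappa}
For every $N\ge2$, if $0<c<1$ then $\kappa>0$.
\end{lemma}

\begin{proof}
\emph{The case $N=2$.} Here $\cosh\ell_*=(c+2)/(2c)$, and
\begin{gather*}
C=\frac{c(c+2)}{3c+2},\qquad\frac{s^2}D=\frac{(1-c)(3c+2)}{2-c},\\
\Phi=\frac{c^2+2c+4}c,\qquad\Gamma=\frac{(c+2)^2}c,\qquad\Gamma_1=\frac{c^2+3c-2}{2-c}.
\end{gather*}
Substituting in \eqref{e:chi} and \eqref{e:kappa} gives
\[
\kappa=(3c+2)\left(\frac{c^3}{2(8-c^3)}+\frac{c^2}{4(2c^2+3c+2)}\right)>0 .
\]

\emph{The case $N\ge3$.} We first show that $D\ge\frac12$. For $N=3$ we have $A=\tau$ and $B=2\tau/(1+\tau^2)$. So $W=3-D$ and $D=(3-c)/4>\frac12$. For $N\ge4$, put $y=(N+1)\ell_*/2$. By \eqref{e:c}, $B\tau>2/(N+1)$. Since $\tau<\ell_*$, this gives $y\tanh y>1$, and so $y>1.19$. Hence
\[
D\ge\tanh(0.6\,y)\tanh y>0.61\cdot0.83>\tfrac12 .
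\]

Next we claim that
\begin{equation}\label{e:ratio}
\frac{3M}8\le\frac\Gamma\Phi\le\frac M2 .
\end{equation}
Put
\[
Z=W\big((1+D)M-2cC\big)=(1+D)DM^2+cC^2(M-2c).
\]
By \eqref{e:coef},
\[
\frac\Gamma\Phi=\frac Z{4DW}\cdot\frac{W^2-C^2}{WM-2C}.
\]
Since $2W\ge2DM\ge CM$, the last fraction is at least $W/M$. Thus $\Gamma/\Phi\ge(1+D)M/4\ge3M/8$. For the upper bound, replace $W^2-C^2$ by $W^2$. It then suffices to show that $W(2DM^2-Z)\ge4CDM$. Using $M\ge3$ and $cC\le D$, we have
\[
W(2DM^2-Z)\ge WCM(DM-cC)=CM(D^2M^2-c^2C^2)\ge8CMD^2\ge4CDM .
\]
This proves \eqref{e:ratio}.

By \eqref{e:chi} and \eqref{e:ratio},
\[
\Gamma\Big(\chi_0+\frac{\chi_2}2\Big)\ge\frac\Gamma\Phi\left(\frac12\Big(1+\frac{s^2}D\Big)-\frac34\,cN\right)\ge\frac{3M}{16}\Big(1+\frac{s^2}D\Big)-\frac38\,McN .
\]
Inserting this and the formula for $\Gamma_1$ in \eqref{e:kappa}, we obtain
\[
16\kappa\ge D(N^2-1)(N+3c)-3(N+c)-\frac{2Ns^2}D .
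\]
For $N\ge4$, the right side is at least $\frac{15}2(N+3c)-3(N+c)-4N$, which is positive. For $N=3$, it equals
\[
9+9c-6c^2-\frac{24(1-c^2)}{3-c}.
\]
The last fraction is at most $9$, because $8c^2-3c+1>0$. Hence $16\kappa\ge9c-6c^2>0$.
\end{proof}

\end{document}
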